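\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp polynomial Cheeger inequalities on simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cheeger constant and the spectral gap of a graph control each other. For the Eckmann Laplacians of a simplicial complex, the known general comparisons lose a factor equal to the number of simplices. Let $\lambda$ be the smallest nonzero eigenvalue of the $d$-th up-Laplacian of a complex on $n$ vertices, and let $h$ be its real coboundary expansion, the unweighted form of the Cheeger constant of Jost and Zhang. We prove that
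\[
c\,(h/n)^{d+3}\le \lambda/n\le C\,(h/n)^{2/(d+3)},
\]
where $c$ and $C$ depend only on $d$. Both bounds are attained up to constants for every $d\ge1$. We also prove a two-sided polynomial inequality for subcomplexes of local spectral expanders, which may have bounded degree. Finally, for dense complexes with a complete skeleton, we show that a spectral gap implies coboundary expansion in the counting norm over all fields of large characteristic, although it does not over $\mathbb Z_2$.
\end{abstract}

\section{Introduction and Background}

Cheeger \cite{Ch} bounded the first nonzero eigenvalue of the Laplacian of a manifold by an isoperimetric constant, and asked for such a bound on differential forms. For a graph of maximal degree $\Delta$, the analogue of his theorem is $h^2/2\Delta\le\lambda\le2h$ \cite{Do,AM}. Thus $h/\Delta$ and $\lambda/\Delta$ control each other polynomially, whatever the size of the graph. It is a basic problem in the theory of high-dimensional expanders to find such a relation for the Laplacians of a simplicial complex $\Sigma$ \cite{Ec}.

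Jost and Zhang \cite{JZ} proposed as Cheeger constant the first nontrivial eigenvalue $h$ of the up $1$-Laplacian, and identified it with the inverse of Gromov's filling profile. For general complexes, their inequality takes the following form in the unweighted setting \cite{BD}:
\begin{equation}\label{old}
\frac{h^2}{|\Sigma_{d+1}|}\le\lambda\le|\Sigma_d|\,h^2 .
\end{equation}
They removed the dependence on the size for the top degree of uniform triangulations of a fixed manifold. In general the loss in \eqref{old} is severe. For the complete complex on $n$ vertices, $h$ and $\lambda$ are both of order $n$, but the lower bound is of order $n^{-d}$.

Our main result is Theorem \ref{main}. It states that every simplicial complex satisfies
\begin{equation}\label{new}
c\,\frac{h^{d+3}}{|\Sigma_{d+1}|}\le\lambda\le C\big(|\Sigma_d|\,h^2\big)^{\frac1{d+3}},
\end{equation}
with constants depending only on $d$. The new exponents are exactly those for which the size cancels. If $\Sigma$ has $n$ vertices, then
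\begin{equation}\label{dense}
c\Big(\frac hn\Big)^{d+3}\le\frac\lambda n\le C\Big(\frac hn\Big)^{\frac2{d+3}} .
\end{equation}
No assumption is made on the skeleton, the links or the cohomology. The other results are as follows.
\begin{itemize}
\item For every $d\ge1$, both sides of \eqref{dense} are sharp up to constants, at every scale of $h/n$ (Theorem \ref{sharp}).
\item Inequality \eqref{dense} measures $\Sigma$ against the complete complex, and is independent of the size when $\Sigma$ is dense. The complete complex can be replaced by any good local spectral expander (Theorem \ref{host}). This gives a two-sided Cheeger inequality in every dimension for a large class of complexes of bounded degree.
\item For complexes with a complete skeleton, $\lambda\ge\varepsilon n$ implies coboundary expansion $\varepsilon^Cn$ in the counting norm over every field of characteristic zero or greater than $\exp(\varepsilon^{-C})$ (Theorem \ref{field}).
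\end{itemize}
The proof for graphs cuts a function along its level sets, and this has no counterpart for cochains. We cut along the stars of faces instead. The error made in cutting along the star of a set $S$ of vertices is controlled by the stars of the sets $S-v$. This gives a recursion which ends after at most $d+2$ steps.

\subsection{Simplicial complexes}

Fix $d\ge0$ and put $k=d+1$, so that a $d$-face has $k$ vertices. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, and $\asymp$ means equality up to such constants.

Let $\Sigma$ be a finite simplicial complex, $\Sigma_j$ its set of $j$-faces, and $C^j$ its space of real $j$-cochains, with $C^{-1}=\R$. We assume $\Sigma_{d+1}\neq\emptyset$. We write $\delta:C^d\to C^{d+1}$ for the coboundary, $\partial$ for its transpose, and $\deg\tau$ for the number of $(d+1)$-faces containing $\tau\in\Sigma_d$.

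\begin{defn}
With the unweighted $\ell^p$-norms, put
\[
\Lambda_p(\Sigma)=\min_{x\notin\ker\delta}\frac{\|\delta x\|_p^p}{\dist_p(x,\ker\delta)^p},\qquad h=\Lambda_1(\Sigma),\qquad\lambda=\Lambda_2(\Sigma).
\]
\end{defn}
Then $\lambda$ is the smallest nonzero eigenvalue of the up-Laplacian $\partial\delta$. If $\tilde H^d(\Sigma,\R)=0$, then $h$ and $\lambda$ are the quantities of \cite{JZ} without the degree weights. Otherwise both quantities of \cite{JZ} vanish.

For a set $S$ of vertices, let $\chi_S$ be the indicator function of the faces containing $S$. For $x\in C^d$ and $\sigma\in\Sigma_{d+1}$,
\begin{equation}\label{comm}
\delta(\chi_Sx)(\sigma)=\chi_S(\sigma)\Big(\delta x(\sigma)-\sum_{v\in S}[\sigma:\sigma-v]\,x(\sigma-v)\Big),
\end{equation}
where $[\,\cdot:\cdot\,]=\pm1$ is the incidence number.

\subsection{Cheeger inequalities}

Coboundary expansion over $\mathbb Z_2$ goes back to Linial and Meshulam \cite{LM} and Gromov \cite{Gr}. Gundert and Wagner \cite{GW} showed that it does not follow from a spectral gap, even for dense complexes. Steenbergen, Klivans and Mukherjee \cite{SKM} showed that the polynomial inequality in the other direction fails as well. Parzanchevski, Rosenthal and Tessler \cite{PRT} bounded $\lambda$ from above by a constant defined through vertex partitions, and showed that no power of this constant bounds $\lambda$ from below; see also \cite{GS}. Botnan and Dong \cite{BD} extended \eqref{old} to persistent Laplacians, and proved two-sided inequalities for orientable pseudomanifolds. In low degrees, Bader and Sauer \cite{BS} obtained $\ell^1$ expansion of finite covers from property (T).

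It is not enough to normalize by the degrees of the $d$-faces. For $d\ge1$, triangulate with bounded degrees the boundary of a thickened binary tree in $\R^{d+2}$, using $M$ top faces. Every $d$-face has degree $2$. The dual graph has diameter $O(\log M)$ and can be halved by removing $O(1)$ edges. By \cite{JZ}, $h$ is comparable to the inverse diameter of this graph, while $\lambda$ is its spectral gap. Hence $h\ge c/\log M$ and $\lambda\le C/M$. So a polynomial inequality needs a further reference, such as the number of vertices or an ambient complex.

Several of our tools are borrowed. Minimal cochains, their restrictions, and the descent through faces of decreasing size come from \cite{KKL,EK}. Localizing a resolvent by commutators is an old device \cite{CT}. The passage between exponents in Section \ref{sec:host} is in the spirit of Matou\v sek's extrapolation for graphs \cite{Ma}.

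\subsection{Local spectral expanders}\label{sec:lse}

Let $Y$ be a pure $(d+1)$-dimensional complex with a probability measure of full support on its top faces. Let $(v_1,\dots,v_{k+1})$ be a random top face, listed in a uniformly random order.

\begin{defn}
$Y$ is a \emph{$\theta$-expander} if, for $0\le j\le k-1$ and conditionally on any values of $v_1,\dots,v_j$, the correlation between any function of $v_{j+1}$ and any function of $v_{j+2}$ is at most $\theta$ in absolute value.
\end{defn}
This is the usual two-sided local spectral expansion. The link $Y_S$ of a face $S$, with the conditional measure, is again a $\theta$-expander. The complete complex has $\theta=1/(n-d-1)$. For every $d$ and $\theta>0$ there are infinite families of $\theta$-expanders of bounded degree \cite{DK,KO}.

\section{Cheeger-type inequalities on arbitrary complexes}

\begin{theorem}\label{main}
Every finite simplicial complex with $\Sigma_{d+1}\ne\emptyset$ satisfies \eqref{new}. In particular, if it has $n$ vertices, it satisfies \eqref{dense}.
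\end{theorem}

The second statement follows from the first because $|\Sigma_d|\le n^{d+1}$ and $|\Sigma_{d+1}|\le n^{d+2}$.

Discarding the $d$-faces of degree zero changes neither $h$ nor $\lambda$, so we assume there are none. Put $N=|\Sigma_d|$, $M=|\Sigma_{d+1}|$ and $D=\min_\tau\deg\tau$. Let $N(S)$ and $M(S)$ be the numbers of $d$-faces and $(d+1)$-faces containing $S$.

\begin{lemma}\label{deg}
We have $D\ge h$ and $D\ge\lambda/(k+1)$. Moreover, for $|S|\le k$,
\[
N(S)\le CN/D^{|S|},\qquad M(S)\le CM/D^{|S|}.
\]
\end{lemma}
\begin{proof}
Let $x$ be the indicator of $\tau\in\Sigma_d$ and let $\sigma\supset\tau$. Every cocycle $g$ has $|\delta(x-g)(\sigma)|=1$. Hence $\|x-g\|_1\ge1$ and $\|x-g\|_2^2\ge1/(k+1)$. Since $\|\delta x\|_p^p=\deg\tau$, the first statement follows.

Let $v\in S$. There are at least $DN(S)$ pairs $S\subset\tau\subset\sigma$. Each gives a $d$-face $\sigma-v\supset S-v$, and each such face arises at most $k$ times. So $DN(S)\le kN(S-v)$. Similarly, the faces $\sigma-v$ with $\sigma\supset S$ are distinct, and each lies in at least $D$ top faces containing $S-v$. So $DM(S)\le(k+1)M(S-v)$. Now iterate.
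\end{proof}

\subsection{The Cheeger side}

Call $e\in C^d$ \emph{minimal} if $\|e\|_1=\dist_1(e,\ker\delta)$. For such an $e$, put
\[
A(S)=\|\chi_Se\|_1,\qquad B(S)=\|\chi_S\delta e\|_1 .
\]

\begin{lemma}\label{star}
If $e$ is minimal, then so is $\chi_Se$, and for $|S|\le k$,
\begin{equation}\label{point}
A(S)\le C\sum_{T\subset S}h^{-(|S|-|T|+1)}B(T).
\end{equation}
\end{lemma}
\begin{proof}
For a cocycle $g$,
\[
\|\chi_Se\|_1+\|(1-\chi_S)e\|_1=\|e\|_1\le\|e-g\|_1\le\|\chi_Se-g\|_1+\|(1-\chi_S)e\|_1 .
\]
So $\chi_Se$ is minimal. By the definition of $h$ and by \eqref{comm},
\[
hA(S)\le\|\delta(\chi_Se)\|_1\le B(S)+\sum_{v\in S}A(S-v).
\]
Induction on $|S|$ gives \eqref{point}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Given $x$, let $e$ be a minimal element of $x+\ker\delta$. For a $d$-face $\tau$ we have $|e(\tau)|=A(\tau)$. We apply \eqref{point} first to $\tau$ and then to its subsets $S$:
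\begin{align*}
\|e\|_2^2=\sum_\tau A(\tau)|e(\tau)|
&\le C\sum_{|S|\le k}h^{-(k-|S|+1)}B(S)A(S)\\
&\le C\sum_{|T|\le k}h^{-(k+2-|T|)}B(T)\sum_{S\supset T}B(S)\\
&\le C\sum_{|T|\le k}h^{-(k+2-|T|)}B(T)^2 .
\end{align*}
The last step uses that a top face has at most $2^{k+1}$ subsets. By the Cauchy--Schwarz inequality and Lemma \ref{deg},
\[
B(T)^2\le M(T)\|\chi_T\delta e\|_2^2\le CMh^{-|T|}\|\chi_T\delta e\|_2^2 .
\]
Summing over $T$ gives
\[
\dist_2(x,\ker\delta)^2\le\|e\|_2^2\le CMh^{-(k+2)}\|\delta x\|_2^2 .
\]
Since $k+2=d+3$, this is the assertion.
\end{proof}

\begin{remark}
The definition of $h$ was applied only to the cochains $\chi_Se$ and to indicators of single faces. Starting from an eigenvector for $\lambda$, one linear program and a search through the stars therefore produce a cochain whose $\ell^1$ quotient is at most $C(M\lambda)^{1/(d+3)}$. This replaces the sweep through level sets.
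\end{remark}

\subsection{The Buser side}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Put $s=\sqrt\lambda$. Let $z\in\im\partial$ with $\|z\|_\infty\le1$, and let $u$ be the solution of $\partial u=z$ of least $\ell^2$-norm. We shall show that
\begin{equation}\label{sup}
\|u\|_\infty\le C\sqrt N\,s^{-(k+2)} .
\end{equation}
This suffices. Indeed, by duality $\dist_1(x,\ker\delta)$ is the maximum of $\langle x,z\rangle=\langle\delta x,u\rangle$ over such $z$. So \eqref{sup} gives $h\ge cs^{k+2}/\sqrt N$, that is, $\lambda^{d+3}\le CNh^2$.

If $s<4\sqrt{k+1}$, then \eqref{sup} follows from $\|u\|_\infty\le\|u\|_2\le\sqrt N/s$. So assume $s\ge4\sqrt{k+1}$.

The symmetric operator $\mathcal D(x,w)=(\partial w,\delta x)$ on $C^d\oplus C^{d+1}$ has no eigenvalue with absolute value in $(0,s)$. For complex $\zeta$ with $|\zeta|=s/2$, we thus have $\|(\mathcal D-\zeta)^{-1}\|\le2/s$. Put $F_\zeta=(\mathcal D-\zeta)^{-1}(z,0)$. Expanding in eigenvectors of $\mathcal D$ shows that
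\begin{equation}\label{contour}
(0,u)=\frac1{2\pi i}\oint_{|\zeta|=s/2}F_\zeta\,\frac{d\zeta}\zeta .
\end{equation}
Fix $\zeta$, write $F_\zeta=F=(x,w)$, and put $m_j=\max_{|S|=j}\|\chi_SF\|_2$ for $0\le j\le k+1$, with $m_{-1}=0$.

\medskip\noindent\textbf{Claim.} If $|S|=j$, then $\|(\mathcal D\chi_S-\chi_S\mathcal D)F\|_2\le jm_{j-1}+\sqrt j\,m_j$.

\smallskip\noindent\emph{Proof.} By \eqref{comm}, the component $\delta(\chi_Sx)-\chi_S\delta x$ has norm at most $\sum_{v\in S}\|\chi_{S-v}x\|_2$. The component $\partial(\chi_Sw)-\chi_S\partial w$ vanishes except on the faces $\sigma-v$ with $v\in S\subset\sigma$. These faces are distinct, and the value there is $\pm w(\sigma)$. So its norm is $\sqrt j\,\|\chi_Sw\|_2$. This proves the claim.

\medskip
By Lemma \ref{deg}, $\|\chi_Sz\|_2\le\sqrt{N(S)}\le C\sqrt N s^{-j}$; for $j=k+1$ the left side is zero. Applying the resolvent bound to $\chi_SF$ gives
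\[
\tfrac s2\,m_j\le C\sqrt N\,s^{-j}+jm_{j-1}+\sqrt j\,m_j .
\]
Since $\sqrt j\le s/4$, the last term can be absorbed. By induction, $m_j\le C\sqrt N s^{-j-1}$. Finally $m_{k+1}=\|w\|_\infty$, so \eqref{sup} follows from \eqref{contour}.
\end{proof}

\begin{remark}
Let $\hat h$ and $\hat\lambda$ be the degree-normalized quantities of \cite{JZ}. If all $d$-faces have degree at least $\rho n$, then \eqref{dense} gives
\[
c(\rho\hat h)^{d+3}\le\hat\lambda\le C\rho^{-1}\hat h^{2/(d+3)} .
\]
\end{remark}

\subsection{Sharpness of the exponents}

\begin{theorem}\label{sharp}
Let $d\ge1$. For all positive integers $t$ and $b$ there are two complexes, each with $n\ge b$ vertices, such that
\begin{enumerate}
\item[(i)] the first has $h/n\asymp2^{-t}$ and $\lambda/n\asymp(h/n)^{d+3}$;
\item[(ii)] the second has $\lambda/n\asymp4^{-t}$ and $\lambda/n\asymp(h/n)^{2/(d+3)}$.
\end{enumerate}
\end{theorem}

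The examples are blow-ups. Given a complex $K$ and positive integers $b_v$, let $\widetilde K$ have $b_v$ copies of each vertex $v$. Its faces are the sets which project injectively onto faces of $K$. Put $b_\tau=\prod_{v\in\tau}b_v$. Define $\kappa_p$ like $\Lambda_p(K)$, but with the norms $\|x\|_{p,b}^p=\sum_\tau b_\tau|x(\tau)|^p$.

\begin{lemma}\label{blow}
Suppose that every vertex of $K$ has at most $\Delta$ neighbours, and that $b_u\le\Delta b_v$ for adjacent $u,v$. Then for $p=1,2$,
\[
c\min\{\kappa_p,\min_vb_v\}\le\Lambda_p(\widetilde K)\le\kappa_p,\qquad c=c(d,\Delta).
\]
\end{lemma}
\begin{proof}
Let $E_v$ average a cochain over the permutations of the copies of $v$. For a set $T$ of vertices of $K$, put
\[
P_T=\prod_{v\in T}(1-E_v)\prod_{v\notin T}E_v .
\]
These projections commute with $\delta$ and sum to the identity. On the faces above a given face $\tau$ of $K$, the operator $P_T$ has norm at most $2^{|T|}$, and it vanishes unless $T\subset\tau$. Hence $\|x\|_p^p\asymp\sum_T\|P_Tx\|_p^p$ in degrees $d$ and $d+1$.

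The operator $P_\emptyset$ is a contraction onto the cochains pulled back from $K$, on which the norm is $\|\cdot\|_{p,b}$. This gives the upper bound.

For the lower bound, given $x$, it suffices to find for each $T$ an $x_T\in\im P_T$ with $\delta x_T=\delta P_Tx$ and
\[
\|x_T\|_p^p\le C\min\{\kappa_p,\min_vb_v\}^{-1}\|\delta P_Tx\|_p^p .
\]
For $T=\emptyset$ this is the definition of $\kappa_p$. For $|T|>k$ we have $P_Tx=0$. In the remaining cases, $\im P_T$ is the tensor product of a space of functions on the copies of $T$ with the cochains of the link of $T$ in $K$. The operator $\delta$ acts, up to sign, as the coboundary of the link. The link has at most $\Delta$ vertices, so its coboundary has a bounded linear right inverse on its image. Use this inverse to define $x_T$. Fix $v\in T$. The weights $b_{\tau\setminus T}$ are of order $b_v^{k-|T|}$ on $d$-faces and of order $b_v^{k+1-|T|}$ on $(d+1)$-faces. Therefore $\|x_T\|_p^p\le Cb_v^{-1}\|\delta P_Tx\|_p^p$.
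\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m\ge2$ be an integer, to be chosen depending only on $d$. Fix a triangulation $G$ of the mapping cylinder of a map $S^d\to S^d$ of degree $m$, whose two ends are disjoint induced copies of the boundary of a $(d+1)$-simplex. Let $\alpha$ be the indicator of one positively oriented $d$-face of an end. Every $d$-cochain on an end is cohomologous to a multiple of $\alpha$. The inclusion of either end is an isomorphism in real cohomology. Consequently:
\begin{itemize}
\item there is a cocycle $\omega$ on $G$ equal to $m\alpha$ on the source end and to $\alpha$ on the target end;
\item the indicator of any top face of $G$ equals $\delta\xi$, where $\xi$ vanishes on an end of our choice and is a multiple of $\alpha$ on the other.
\end{itemize}
Glue copies $G_1,\dots,G_t$ in a row, with $G_i$ leading from the sphere $S_{i-1}$ to the sphere $S_i$. The cochain $\Omega$ equal to $m^{-i}\omega$ on $G_i$ is a cocycle of this union, and it equals $m^{-i}\alpha$ on $S_i$.

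Let $K$ be obtained by filling either $S_t$ or $S_0$ with a simplex, the \emph{cap}. We count the cap as part of the adjacent $G_j$. Every real cocycle of $K$ evaluates to zero on every $S_i$.

For a top face $\sigma$ in $G_j$ there is a cochain $x_\sigma$ such that $\delta x_\sigma$ is the indicator of $\sigma$, and
\begin{equation}\label{green}
|x_\sigma|\le Cm^{j-i}\ \text{ on }G_i,\qquad x_\sigma=0\ \text{ between $G_j$ and the cap}.
\end{equation}
To get it, choose $\xi$ on $G_j$ vanishing on the end facing the cap. Extend it by zero on that side and by a multiple of $\Omega$ on the other. For the cap itself, take a multiple of $\Omega$. The cochain $\sum_\sigma y(\sigma)x_\sigma$ then has coboundary $y$, for any $y$.

We blow up the vertices of $S_0$ by $b_0$, and those of $G_i\setminus S_{i-1}$ by $b_i$.

\smallskip
(i) Cap $S_t$, and take $m=2^{k+1}$ and $b_i=b2^i$. Then $n\asymp b2^t$. By \eqref{green},
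\[
\|x_\sigma\|_{1,b}\le C\sum_{i\le j}(b2^i)^km^{j-i}\le Cb^k2^{(k+1)j}\le Cb_\sigma/b .
\]
So $\kappa_1\ge cb$. On the other hand, $\delta\Omega$ is $\pm m^{-t}$ on the cap and zero elsewhere. Evaluating on $S_0$ shows that the squared distance of $\Omega$ from the cocycles is at least $cb^k$. Hence
\[
\kappa_2\le Cb_t^{k+1}m^{-2t}b^{-k}=Cb\,2^{-(k+1)t}.
\]
Lemma \ref{blow} gives $h/n\ge c2^{-t}$ and $\lambda/n\le C2^{-(k+2)t}$. Together with \eqref{dense}, this proves (i).

\smallskip
(ii) Cap $S_0$, and take $m=2^k$ and $b_i=b\lceil4^i/r_i^2\rceil$, where $r_i=\min\{i+1,\,t+1-i\}$. Then $b_0=b$, $b_t=b4^t$ and $n\asymp b4^t$. By \eqref{green},
\[
\|x_\sigma\|_{2,b}^2\le C\sum_{i\ge j}b^k4^{ki}r_i^{-2k}4^{k(j-i)}\le Cb^k4^{kj}.
\]
It follows that
\[
\sum_\sigma\frac{\|x_\sigma\|_{2,b}^2}{b_\sigma}\le\frac Cb\sum_j4^{-j}(j+1)^{2k+2}\le\frac Cb .
\]
By the Cauchy--Schwarz inequality, $\kappa_2\ge cb$. Now $\|\delta\Omega\|_{1,b}=b^{k+1}$. Evaluating on $S_t$ shows that the $\ell^1$ distance of $\Omega$ from the cocycles is at least $b_t^km^{-t}=b^k2^{kt}$. So $\kappa_1\le b2^{-kt}$. Lemma \ref{blow} gives $\lambda/n\ge c4^{-t}$ and $h/n\le C2^{-(k+2)t}$. Together with \eqref{dense}, this proves (ii).
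\end{proof}

\section{Cheeger-type inequalities inside high-dimensional expanders}\label{sec:host}

Let $Y$ be as in Section \ref{sec:lse}. Let $\Sigma$ consist of the $d$-skeleton of $Y$ and an arbitrary set of its top faces. In this section all norms are expectations, so that $\|x\|_p^p=\E|x(v_1,\dots,v_k)|^p$ for $x\in C^d$, and likewise in other degrees. We write $\delta$ for the coboundary of $Y$ and $\delta_\Sigma x=1_\Sigma\,\delta x$. Let $\mathcal B=\delta C^{d-1}$. For $p>0$, put
\[
\mu_p=\mu_p(\Sigma,Y)=\min_{x\notin\mathcal B}\frac{\|\delta_\Sigma x\|_p^p}{\min_{g\in\mathcal B}\|x-g\|_p^p}.
\]
Thus $\mu_1$ is the Cheeger constant and $\mu_2$ the spectral gap of $\Sigma$, both measured with the weights of $Y$. Suppose, for example, that the measure is uniform, that every $d$-face lies in $D$ top faces of $Y$, and that $\tilde H^d(\Sigma,\R)=0$. Then $\mu_1=(d+2)h/D$ and $\mu_2=(d+2)\lambda/D$.

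\begin{theorem}\label{host}
If $Y$ is a $\theta$-expander, then every such $\Sigma$ satisfies
\[
c\,\mu_1^{\,d+3}-C\theta^2\ \le\ \mu_2\ \le\ C(\mu_1+\theta)^{1/C}.
\]
\end{theorem}

We shall use induction over links, and so we allow $k=0$. In that case a cochain is a number, $\mathcal B=0$, and $\mu_p=\Pr[v_1\in\Sigma]$ for all $p$.

For an ordered face $S$ with at most $k$ vertices, $e_S=e(S,\cdot)$ is a cochain on $Y_S$. Conversely, a cochain $g$ on $Y_S$ extends to a cochain $\tilde g$ on $Y$ which vanishes on faces not containing $S$, and $\delta\tilde g=\pm\widetilde{\delta g}$.

\subsection{Two lemmas on links}

The first step of the next proof is a standard estimate for swap walks \cite{AJT,DD}.

\begin{lemma}\label{descent}
Let $0<s\le1$ and $K\ge1$. Let $e\in C^d$ satisfy
\begin{equation}\label{local}
\|e_S\|_s^s\le K\|\delta_{\Sigma_S}e_S\|_s^s\qquad\text{for all faces $S$ with }1\le|S|\le k.
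\end{equation}
Put $\phi=|e|^s$, $a(S)=\|e_S\|_s^s$ and $\eta=\big\||\delta_\Sigma e|^s\big\|_2+k^{3/2}\theta\|\phi\|_2$. Then for $1\le j\le k$ there is a function $R_j\ge0$ on the faces with $j$ vertices such that $\|R_j\|_2\le\eta$ and
\begin{equation}\label{rec}
a(S)\le K\Big(R_j(S)+\sum_{v\in S}a(S-v)\Big)\qquad(|S|=j).
\end{equation}
\end{lemma}
\begin{proof}
Write
\[
\E[\phi(v_2,\dots,v_{k+1})\mid v_1,\dots,v_j]=a(v_2,\dots,v_j)+r(v_1,\dots,v_j).
\]
Put $r_i=\E[r\mid v_2,\dots,v_i]$ for $j\le i\le k+1$. This is a martingale with $r_j=0$. Conditionally on $v_2,\dots,v_i$, the function $r$ depends only on $v_1$. So the expander condition gives $\|r_{i+1}-r_i\|_2\le\theta\|r\|_2$. The increments are orthogonal, and therefore
\[
\|r\|_2^2=\E[r\,\phi(v_2,\dots,v_{k+1})]=\E[r_{k+1}\,\phi(v_2,\dots,v_{k+1})]\le\sqrt k\,\theta\|r\|_2\|\phi\|_2 .
\]
Thus $\|r\|_2\le\sqrt k\,\theta\|\phi\|_2$.

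On a top face $\sigma\supset S$, formula \eqref{comm} and the subadditivity of $|\cdot|^s$ give
\[
|\delta_{\Sigma_S}e_S(\sigma\setminus S)|^s\le|\delta_\Sigma e(\sigma)|^s+\sum_{v\in S}\phi(\sigma-v).
\]
Take expectations given $S$ and use \eqref{local}. This yields \eqref{rec} with
\[
R_j(S)=\E\big[|\delta_\Sigma e|^s\mid S\big]+\sum_{v\in S}|r(v,S-v)|. \qedhere
\]
\end{proof}

\begin{lemma}\label{inherit}
If $k\ge1$ and $\theta\le1/2k$, then $\mu_2(\Sigma_v,Y_v)\ge\mu_2(\Sigma,Y)/4$ for every vertex $v$.
\end{lemma}
\begin{proof}
Let $f$ be a $(d-1)$-cochain on $Y_v$ orthogonal to the coboundaries. Put $x=\tilde f$ and $\pi=\Pr[v_1=v]$. Then
\[
\|x\|_2^2=k\pi\|f\|_2^2,\qquad\|\delta_\Sigma x\|_2^2=(k+1)\pi\|\delta_{\Sigma_v}f\|_2^2 .
\]
It is therefore enough to show that $\dist_2(x,\mathcal B)^2\ge\|x\|_2^2/2$.

Every element of $\mathcal B$ is $\delta g$ for some $g$ orthogonal to the coboundaries. For such $g$ we have $\|\delta g\|_2\ge\|g\|_2$, by Garland's argument \cite{Ga}. Indeed, for $k=1$ the cochain $g$ is a constant. For $k\ge2$, it has mean zero given $k-2$ of its vertices. Each cross term in $\|\delta g\|_2^2$ is then at most $\theta\|g\|_2^2$ in absolute value, so $\|\delta g\|_2^2\ge(k-k(k-1)\theta)\|g\|_2^2\ge\|g\|_2^2$.

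Next, let $q=\Pr[v_1=v\mid v_2,\dots,v_k]$. The events $v_1=v$ and $v_{k+1}=v$ are disjoint, so the expander condition gives $q^2\le\theta q(1-q)$. Hence $q\le\theta$.

Finally, $(\delta g)_v$ differs from the restriction $g|_{Y_v}$ by a coboundary of $Y_v$. Hence
\[
|\langle x,\delta g\rangle|=k\pi\,|\langle f,g|_{Y_v}\rangle|\le k\sqrt{\pi\theta}\,\|f\|_2\|g\|_2\le\sqrt{k\theta}\,\|x\|_2\|\delta g\|_2 .
\]
This gives $\dist_2(x,\mathcal B)^2\ge(1-k\theta)\|x\|_2^2$.
\end{proof}

\subsection{The Cheeger side}

\begin{proof}[Proof of the lower bound in Theorem \ref{host}]
We may assume $\mu_1>0$. Given $x$, let $e$ minimize $\|e\|_1$ in $x+\mathcal B$. As in Lemma \ref{star}, $\chi_Se$ is also minimal. So $\mu_1\|\chi_Se\|_1\le\|\delta_\Sigma(\chi_Se)\|_1$. For $|S|=j$, this reads
\[
\mu_1\binom kj\|e_S\|_1\le\binom{k+1}j\|\delta_{\Sigma_S}e_S\|_1 .
\]
Thus \eqref{local} holds with $s=1$ and $K=(k+1)/\mu_1\ge1$.

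Let $a_j=a(v_1,\dots,v_j)$. Multiply \eqref{rec} by $a_j$ and take expectations. Since $\E[a_j\mid v_1,\dots,v_{j-1}]=a_{j-1}$, we get
\[
\|a_j\|_2^2\le K\eta\|a_j\|_2+Kj\|a_{j-1}\|_2^2,
\]
and hence $\|a_j\|_2^2\le K^2\eta^2+2kK\|a_{j-1}\|_2^2$. Also $a_0=\|e\|_1\le K\eta$ and $a_k=|e|$. Therefore
\[
\|e\|_2^2\le CK^{k+2}\eta^2\le C\mu_1^{-(k+2)}\big(\|\delta_\Sigma x\|_2^2+\theta^2\|e\|_2^2\big).
\]
As $\|e\|_2\ge\dist_2(x,\mathcal B)$, the assertion follows.
\end{proof}

\subsection{The Buser side}

Local spectral expansion gives estimates in $L^2$. To reach the exponent $q$, we apply them to $|e|^{q/2}$, which requires the exponent $q/2$ in the links. We therefore treat all exponents in $(0,1]$ together.

\begin{pro}\label{allq}
For $k\ge0$ and $0<q\le1$ there is $\Gamma=\Gamma(k,q)$ with the following property. If $0<\varepsilon\le1/2$, $\mu_2\ge\varepsilon$ and $\theta\le\varepsilon^\Gamma$, then $\mu_q\ge\varepsilon^\Gamma$.
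\end{pro}
\begin{proof}
We use induction on $k$. For $k=0$ we have $\mu_q=\mu_2$. Let $k\ge1$ and $s=q/2$. The exponents $\Gamma_1,\Gamma_2,\Gamma_3$ and finally $\Gamma$ are chosen in this order, each depending only on $k$ and $q$.

By Lemma \ref{inherit}, the link of every $S$ with $1\le|S|\le k$ has $\mu_2\ge4^{-k}\varepsilon\ge\varepsilon^{2k+1}$. By induction, it has $\mu_s\ge\varepsilon^{\Gamma_1}$.

Given $x\notin\mathcal B$, let $e$ minimize $\|e\|_s^s$ in $x+\mathcal B$, and rescale so that $\|e\|_s^s=1$. Coboundaries of $Y_S$ extend to coboundaries of $Y$ supported in the star of $S$. So each $e_S$ is minimal in its link, and \eqref{local} holds with $K=\varepsilon^{-\Gamma_1}$. Iterating \eqref{rec} down to $a(\emptyset)=1$, we find
\begin{equation}\label{flat}
\phi=|e|^s\le L(1+R),\qquad R\ge0,\quad\|R\|_2\le\eta,\quad L=\varepsilon^{-\Gamma_2}.
\end{equation}
Put $\beta=\||\delta_\Sigma e|^s\|_2$, so that $\beta^2=\|\delta_\Sigma x\|_q^q$ and $\eta=\beta+k^{3/2}\theta\|\phi\|_2$. We may assume $Lk^{3/2}\theta\le1/2$. Taking norms in \eqref{flat} then gives
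\begin{equation}\label{l2}
\|\phi\|_2\le2L(1+\beta).
\end{equation}

\medskip\noindent\textbf{Claim.} If $\Gamma_3$ is large enough and $\theta\le\beta_0:=\varepsilon^{\Gamma_3}$, then $\beta\ge\beta_0$.

\smallskip\noindent\emph{Proof.} Suppose $\beta<\beta_0$. By \eqref{l2}, $\eta\le(1+4k^{3/2}L)\beta_0$. Let $e'$ equal $e$ where $R\le1$ and $0$ elsewhere. By \eqref{flat},
\[
|e'|^s\le2L,\qquad\|e-e'\|_s^s\le L\,\E\big[(1+R)1_{R>1}\big]\le2L\eta^2 .
\]
Thus $|\delta_\Sigma e'|\le(k+1)(2L)^{1/s}$ and $\|\delta_\Sigma e'\|_s^s\le\beta_0+2(k+1)L\eta^2$. Consequently
\[
\|\delta_\Sigma e'\|_2^2\le\big((k+1)(2L)^{1/s}\big)^{2-s}\big(\beta_0+2(k+1)L\eta^2\big).
\]
For $\Gamma_3$ large, the right side is at most $\varepsilon4^{-2/s}$, and $2L\eta^2\le1/4$. Since $\mu_2\ge\varepsilon$, some $g\in\mathcal B$ has $\|e'-g\|_2\le4^{-1/s}$. Then
\[
\|e-g\|_s^s\le\|e-e'\|_s^s+\|e'-g\|_2^s\le\tfrac12,
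\]
which contradicts the minimality of $e$. This proves the claim.

\medskip
By the claim and \eqref{l2},
\[
\|e\|_q^q=\|\phi\|_2^2\le16L^2\beta_0^{-2}\beta^2=16L^2\beta_0^{-2}\|\delta_\Sigma x\|_q^q .
\]
Hence $\mu_q\ge\beta_0^2/16L^2\ge\varepsilon^\Gamma$ for $\Gamma$ large.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{host}]
Assume $\mu_2>0$ and put $\varepsilon=\mu_2/2(k+1)^2\le1/2$. By Proposition \ref{allq} with $q=1$, either $\theta>\varepsilon^\Gamma$ or $\mu_1\ge\varepsilon^\Gamma$. In both cases $\mu_1+\theta\ge\varepsilon^\Gamma$.
\end{proof}

\section{Cheeger constants in the counting norm}

We return to unweighted norms. For a field $\F$, let
\[
h_\F=\min_{x\in C^d(\Sigma,\F)\setminus\im\delta_{d-1}}\ \frac{|\supp\delta x|}{\min_{g\in\im\delta_{d-1}}|\supp(x-g)|}.
\]
For $\F=\mathbb Z_2$ this is the constant of \cite{LM,Gr}. The examples of \cite{GW} show that the restriction on the characteristic in the next theorem cannot be dropped.

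\begin{theorem}\label{field}
Let $\Sigma$ have $n$ vertices, a complete $d$-skeleton and $\tilde H^d(\Sigma,\R)=0$. Suppose that $\lambda\ge\varepsilon n$, where $0<\varepsilon\le1/2$. Then $h_\F\ge\varepsilon^Cn$ for every field $\F$ whose characteristic is zero or greater than $\exp(\varepsilon^{-C})$.
\end{theorem}
\begin{proof}
Let $V$ be the vertex set and $\bar\delta$ the coboundary of the full simplex on $V$. Let $\sigma$ be any $(k+1)$-subset of $V$. By \eqref{dense}, $h\ge\varepsilon^Cn$.

Given a real cochain $x$, let $e$ be minimal in $x+\ker\delta$. Since $\tilde H^d(\Sigma,\R)=0$, we have $\bar\delta x=\bar\delta e$. Applying \eqref{point} to the facets of $\sigma$ gives
\[
|\bar\delta x(\sigma)|\le K\sum_{\sigma'\in\Sigma_{d+1}}n^{-|\sigma'\setminus\sigma|}|\delta x(\sigma')|,\qquad K=\varepsilon^{-C}.
\]
By the Hahn--Banach theorem, there is a chain $u_\sigma$ in $\Sigma$ with
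\[
\partial u_\sigma=\partial\sigma,\qquad|u_\sigma(\sigma')|\le Kn^{-|\sigma'\setminus\sigma|}.
\]
Put $m=\min\{n,\lceil C_1K^3\rceil\}$, where $C_1$ is large in terms of $d$.

\medskip\noindent\textbf{Claim.} Fix a $(k+1)$-set $\sigma_0$, and let $W\supset\sigma_0$ be a uniformly random $m$-subset of $V$. With probability at least $1/2$, the induced complex $\Sigma[W]$ has $\tilde H_d(\Sigma[W],\R)=0$.

\smallskip\noindent\emph{Proof.} We may assume $m<n$. For $\sigma\subset W$, define a chain in $\Sigma[W]$ by
\[
w_\sigma(\sigma')=(n/m)^{|\sigma'\setminus\sigma|}u_\sigma(\sigma').
\]
Let $\tau\subset W$ be a $k$-set and $\ell=|\tau\setminus\sigma|$. Put $\psi(v)=[\tau+v:\tau]\,u_\sigma(\tau+v)$ for $v\notin\sigma\cup\tau$, and $\psi(v)=0$ otherwise. Then $|\psi|\le Kn^{-\ell-1}$. Since $\partial u_\sigma=\partial\sigma$, and $\partial\sigma(\tau)=0$ when $\ell>0$,
\[
(\partial w_\sigma-\partial\sigma)(\tau)=\Big(\frac nm\Big)^\ell n\Big(\frac1m\sum_{v\in W}\psi(v)-\frac1n\sum_{v\in V}\psi(v)\Big).
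\]
Condition on $\sigma\cup\tau\subset W$, which fixes at most $3k+2$ vertices of $W$. Hoeffding's inequality for sampling without replacement \cite{Ho} shows that the right side is at most $c_0m^{-\ell}$ in absolute value, except with probability $2\exp(-cc_0^2m/K^2)$. Here $c_0$ is any small constant, and $C_1$ is chosen afterwards. The set $W$ contains at most $m^{2k+1}$ pairs $(\sigma,\tau)$. So with probability at least $1/2$, the bound holds for all of them.

For each $\ell$, there are at most $2^{k+1}m^\ell$ sets $\tau\subset W$ with $|\tau\setminus\sigma|=\ell$. So for $c_0$ small, the cycle $\partial\sigma-\partial w_\sigma$ has $\ell^1$-norm at most $1/2$. Coning from a vertex of $W$ writes it as a combination of cycles $\partial\sigma'$, $\sigma'\subset W$, with coefficients of total absolute value at most $1/2$. In any norm on $\tilde H_d(\Sigma[W],\R)$, the largest of the classes $[\partial\sigma]$ is therefore at most half its own size. These classes vanish, and they span. This proves the claim.

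\medskip
When the conclusion of the claim holds, the boundary matrix of $\Sigma[W]$ has the full rank $\binom{m-1}k$. By Hadamard's inequality, its minors are at most $(k+1)^{m^k/2}\le\exp(\varepsilon^{-C})$ in absolute value. So it has the same rank over $\F$, and $\partial\sigma_0$ bounds in $\Sigma[W]$ over $\F$.

Now let $x\in C^d(\Sigma,\F)$, $Z=\supp\bar\delta x$ and $Z'=\supp\delta x$. If $\sigma_0\in Z$, then $W$ contains a member of $Z'$ with probability at least $1/2$. If $\sigma_0$ is chosen uniformly among all $(k+1)$-sets, then $W$ is a uniform $m$-set. Hence $|Z|\le2\binom m{k+1}|Z'|$.

We finish with the usual cone argument \cite{Gr,MW}. For each vertex $v$, the cochain $x-\delta(x(v,\cdot))$ is supported on the $\tau$ with $\tau+v\in Z$. For some $v$ there are at most $(k+1)|Z|/n$ of these. Therefore
\[
h_\F\ge\frac n{2(k+1)\binom m{k+1}}\ge\varepsilon^Cn. \qedhere
\]
\end{proof}

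\section{Discussions and Remarks}

Theorems \ref{main} and \ref{sharp} determine, for $d\ge1$ and up to constants, how small and how large $\lambda/n$ can be in terms of $h/n$. In particular, a sequence of complexes has a spectral gap of order $n$ if and only if it has real coboundary expansion of order $n$. The exponents $2$ and $1$ known for graphs must be replaced by $d+3$ and $2/(d+3)$. For $d=0$, the classical inequality is stronger than \eqref{dense}.

When $h$ and $\lambda$ are bounded, \eqref{new} does not improve on \eqref{old}. For sparse complexes the relevant statement is Theorem \ref{host}, where the ambient expander takes the place of density. That theorem is informative when $\mu_1$ or $\mu_2$ exceeds a fixed power of $\theta$. Its lower bound has the exponent $d+3$, but we have not determined the best exponent in its upper bound. It would also be interesting to know whether one-sided expansion of $Y$ suffices.

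All our arguments use that a face has only boundedly many subfaces, so that the recursion over stars terminates. They do not address Cheeger's question for differential forms.

\end{document}
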